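\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
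\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\Ha}{\mathsf{Ha}}
\newcommand{\ha}{\mathsf{ha}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\Msf}{\mathsf{M}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Sord}{S^{\mathrm{ord}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Blow-ups of Siegel varieties along Ekedahl--Oort strata need not be Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_a$ be the locus of $a$-number at least $a$ in the Siegel modular variety of genus $g$ in characteristic $p$. We first find the exact ratio of vanishing order along $T_a$ to weight beyond which a modular form must be divisible by the Hasse invariant. We then prove that the ring of modular forms on this critical ray is finitely generated if and only if $a\in\{1,2,g\}$. Hence, for $3\leq a<g$ and every $p$, the symbolic Rees algebra of $T_a$ is not finitely generated and the blow-up along $T_a$ is not a Mori dream space, although the corresponding ring on the stack of $G$-zips is finitely generated. The main tool is a formula for the Hasse invariant along a ray of $p$-power isogenies.
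\end{abstract}

\section{Introduction}

This paper concerns rings of modular forms in characteristic $p$, and the question of how much of their structure can be seen on the stack of $G$-zips of Pink--Wedhorn--Ziegler \cite{PWZ}. The special fiber of a Hodge-type Shimura variety at a good prime has a smooth map to this stack \cite{Zhang}, and the two are expected to have much in common. For example, Goldring--Koskivirta conjectured in \cite{GK-cone} that they have the same cone of weights of automorphic forms. Koskivirta proved in \cite{Kos-MDS} that the stack is a Mori dream space, in the sense that its Cox ring is finitely generated. He also stated the expectation that the ring of all vector-valued forms on the Shimura variety is not finitely generated.

We show that finite generation already fails for scalar-valued Siegel modular forms, once one records their order of vanishing along a single Ekedahl--Oort stratum. Let $k=\overline{\FF}_p$, where $p$ is any prime, and let $S$ be the Siegel modular variety over $k$ of genus $g\geq 2$ and level $N\geq 3$ prime to $p$. Write $\Msf_j=H^0(S,\omega^j)$ for the space of forms of weight $j$, and $\Ha\in\Msf_{p-1}$ for the Hasse invariant. For $1\leq a\leq g$, let $T_a\subset S$ be the locus of abelian varieties of $a$-number at least $a$. It is the closure of an Ekedahl--Oort stratum; $T_1$ is the divisor of $\Ha$ and $T_g$ is the set of superspecial points. We denote by $\ord_a(f)$ the order of vanishing of a form $f$ along $T_a$. One has $\ord_a(\Ha)=a$ (see \cite{GR} for a general result of this kind).

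On the stack of $G$-zips, the sections of powers of $\omega$ are the monomials in $\Ha$. The ring graded by weight and by order of vanishing along $T_a$ is therefore generated there by $a+1$ elements. Our first result says that the analogous ring on $S$ has the same cone of degrees, and it determines where the Hasse divisor becomes a fixed component.

\begin{thm1}[Corollary \ref{cor-div}, Proposition \ref{prop-sharp}]
Let $f\in\Msf_j$ be nonzero and let $1\leq a\leq g$.
\begin{enumerate}[\upshape(1)]
\item One has $\ord_a(f)\leq \frac{a}{p-1}\,j$.
\item If $\ord_a(f)>\frac{a-1}{p-1}\,j$, then $f$ is divisible by $\Ha$.
\item The constant $\frac{a-1}{p-1}$ in \textup{(2)} cannot be lowered.
\end{enumerate}
\end{thm1}

This is in the spirit of the divisibility theorems of Diamond--Kassaei \cite{DK} and Goldring--Koskivirta \cite{GK-div}, in which divisibility is forced by a vector weight. The ring attached to the critical ray is
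\[
R_a=\bigoplus_{n\geq 0}\bigl\{f\in\Msf_{(p-1)n}\ \big|\ \ord_a(f)\geq (a-1)n\bigr\}.
\]
By Theorem 1, it is also the Rees algebra of the ring of functions on the ordinary locus, filtered by the order of the pole along $T_a$. Our main theorem decides its finite generation in all cases.

\begin{thm2}[Theorems \ref{thm-inf}, \ref{thm-g} and \ref{thm-two}]
The $k$-algebra $R_a$ is finitely generated if and only if $a\in\{1,2,g\}$.
\end{thm2}

Suppose that $3\leq a<g$. It follows that the ideal of $T_a$ in the ring $\bigoplus_j\Msf_j$ has an infinitely generated symbolic Rees algebra. Moreover, no normal modification of the minimal compactification which dominates the blow-up along $T_a$ is a Mori dream space in the sense of Hu--Keel \cite{HK} (Corollary \ref{cor-MDS}). On the positive side, the case $a=g$ gives a projective compactification of the ordinary locus in which the Hasse divisor is contracted and all boundary divisors come from superspecial points. We do not decide whether the ring of all vector-valued Siegel forms considered in \cite{Kos-MDS} is finitely generated.

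In characteristic zero, rings of vector-valued Siegel forms \cite[Lemma 25.1]{vdG-Siegel} and of Siegel--Jacobi forms \cite{BBHJ} are known to be infinitely generated. Infinitely generated symbolic Rees algebras over $\overline{\FF}_p$ were constructed by Sannai--Tanaka \cite{ST}. As in Nagata's counterexample to Hilbert's fourteenth problem, we find a family of inequalities such that every element of the ring satisfies one of them, while none holds on the whole ring. The difficulty is to construct forms which violate a given inequality. We obtain them from the following result.

Let $A$ be a principally polarized abelian scheme of dimension $g$ over the valuation ring of an algebraically closed real-valued field of characteristic $p$, with ordinary generic fiber. Write $\ha(A)$ for the valuation of its Hasse invariant, and $\Lambda\simeq\ZZ_p^g$ for the unit-root lattice of its generic Dieudonn\'e module. For a primitive $e\in\Lambda$, the lattice $\ZZ_pe+p^n\Lambda$ defines an isogenous principally polarized abelian scheme $A_{n,e}$.

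\begin{thm3}[Theorem \ref{thm-isog}]
There is a symmetric $\ZZ_p$-bilinear form $\beta$ on $\Lambda$, with values in a seminormed $\ZZ_p$-module of Witt vectors, such that for all primitive $e\in\Lambda$ and all $n\geq 0$,
\[
0\leq \ha(A_{n,e})-\frac{p-1}{p+1}\,\|\beta(e,e)\|\leq \frac{(p+1)g}{p^n}\,\ha(A).
\]
\end{thm3}

The seminorm measures the logarithmic decay of the unit-root subcrystal, a notion studied by Dwork--Sperber \cite{DS} and Kramer-Miller \cite{KM}. Its maximum can be computed from the $G$-zip of $A$ (Proposition \ref{prop-chi}). The variation of global heights under $p$-power isogenies is studied in \cite{AHS,GLP}. Our use of Hilbert modular subvarieties and of Hecke translates at a cusp is borrowed from Chai's work on Hecke orbits \cite{Chai}.

The paper is arranged as follows. Section 2 recalls the geometry of $S$ and proves the first two parts of Theorem 1. In Section 3 we prove Theorem 3, use it to construct modular forms, and complete the proof of Theorem 1. Section 4 treats the cases $3\leq a<g$ of Theorem 2, and Section 5 treats the remaining ones.

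\section{Siegel modular forms in characteristic $p$}

\subsection{Notation}\label{sec-not}

Fix a primitive $N$-th root of unity in $k$. Let $S_g$ be the moduli space over $k$ of principally polarized abelian varieties of dimension $g$ with symplectic level $N$ structure. Put $S=S_g$ and $d=\dim S=g(g+1)/2$. Let $S^*$ be the minimal compactification and $\Sbar$ a smooth projective toroidal compactification, with semi-abelian scheme $\Gcal$. The bundle $\omega$ is ample on $S^*$, and forms extend to both compactifications \cite[Ch.~V]{FC}.

The de Rham bundle extends to a symplectic bundle $\Hcal$ on $\Sbar$ (\cite[\S5]{EvdG}). It has two Lagrangian subbundles: the Hodge bundle $\Omega$, and the image $\Ccal\simeq(\Hcal/\Omega)^{(p)}$ of the Frobenius map $F$. The Hasse--Witt map is the projection $\Ccal\to\Hcal/\Omega$. Its corank is the $a$-number and its determinant is $\Ha$. We use the following standard facts.
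\begin{enumerate}[(a)]
\item Let $S_{g'}$ be a boundary stratum of $S^*$. The completion of $S^*$ along $S_{g'}$ retracts onto $S_{g'}$, and the completion of $\Sbar$ along the preimage of $S_{g'}$ is formally smooth over $S_{g'}$. On the latter completion, $\Gcal$ is an extension by a torus of the pullback of the universal abelian scheme. Thus the Hasse--Witt map is pulled back from $S_{g'}$, up to an invertible block (\cite[IV.6.7, V.2]{FC}).
\item Near a point of $\Sbar$ of $a$-number $a$, the Hasse--Witt map is, up to an invertible block, a symmetric $a\times a$ matrix $Q$ whose entries $Q_{ij}$ ($i\leq j$) are part of a regular system of parameters. On $S$ this holds because $\Ccal$ is horizontal and the Kodaira--Spencer map is an isomorphism. At the boundary it follows from (a).
\item The generic points of $T_a$ have $p$-rank $g-a$. For $a<g$ the image of $T_a$ in level one is irreducible (\cite{vdG-cycles}), so $\Sp_{2g}(\ZZ/N\ZZ)$ permutes the components of $T_a$ transitively.
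\end{enumerate}
For a section $f$ of a vector bundle, let $\ord_a(f)$ be the least multiplicity of $f$ at a point of $T_a$. It is the minimum of the orders of $f$ along the components of $T_a$, and this extends the definition to rational sections. We put $T_0=S$. By (b), $\Ha$ has order $a$ along each component of $T_a$. In particular its divisor is reduced. For a function $\Phi$ on the ordinary locus $\Sord$, put $\deg_a(\Phi)=-\ord_a(\Phi)$.

\subsection{Fourier--Jacobi expansions}\label{sec-FJ}

We recall the structure of a boundary stratum $\Xcal\subset\Sbar$ of toric rank one (\cite[IV.6.7, V.1]{FC}). It is an abelian scheme $\pi\colon\Xcal\to S_{g-1}$, isomorphic to the universal one. The completion of $\Sbar$ along $\Xcal$ is $\Spf\prod_{l\geq0}\Lcal^l$, where $\Lcal$ is a symmetric, rigidified, relatively ample line bundle. Set $\Ecal_l=\pi_*\Lcal^l$. It is a vector bundle whose formation commutes with base change. A form $f\in\Msf_j$ has an expansion
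\[
f=\sum_{l\geq 0}f_l,\qquad f_l\in H^0(S_{g-1},\Ecal_l\otimes\omega^j).
\]
The restriction of $f$ to $S_{g-1}\times S_1$ has, at a cusp of $S_1$, the $q$-expansion obtained by evaluating the $f_l$ on the zero section of $\Xcal$.

Hecke translates of this product by the unipotent radical at the cusp give the other torsion sections. Precisely, let $\tau$ be a section of $\Xcal$ of order prime to $p$, over a sufficiently large finite \'etale cover $S'\to S_{g-1}$. There is a connected modular curve $X$ of level prime to $p$ and a map $\iota_\tau\colon S'\times X\to S$, defined by an abelian scheme which is prime-to-$p$ isogenous to the product, such that the $q$-expansion of $\iota_\tau^*f$ at a cusp of $X$ is $\sum_l\tau^*(f_l)\,q^{nl}$. Here $n\geq1$ is an integer and $\tau^*\Lcal$ is suitably trivialized.

\begin{lemma}\label{lem-FJ}
Let $0\leq a<g$. Then $\min_l\ord_a(f_l)\geq\ord_a(f)$. Equality holds after replacing $f$ by a translate under $\Sp_{2g}(\ZZ/N\ZZ)$.
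\end{lemma}

\begin{proof}
At a point of $\Xcal$ of $a$-number exactly $a$, the closure of $T_a$ is smooth, and by (a) its completed ideal $\mathfrak a$ comes from $S_{g-1}$. Hence $f\in\mathfrak a^m$ if and only if $f_l\in\mathfrak a^m$ for all $l$. So $\min_l\ord_a(f_l)$ is the least order of $f$ along a component of $T_a$ whose closure meets $\Xcal$. We conclude by (c).
\end{proof}

\subsection{Divisibility by the Hasse invariant}

\begin{proposition}\label{prop-step}
For $0\neq f\in\Msf_j$ and $1\leq a\leq g$, one has $\ord_a(f)-\ord_{a-1}(f)\leq j/(p-1)$.
\end{proposition}

\begin{proof}
Put $m=\ord_a(f)$ and $n=\ord_{a-1}(f)$. By Lemma \ref{lem-FJ}, after translating $f$ there is a closed point $z\in S_{g-1}$ of $a$-number $\geq a-1$ at which all $f_l$ have multiplicity $\geq n$, and one of them has multiplicity $n$. Points of order prime to $p$ are dense in $\Xcal_z$. So we can choose $\tau$, and a point $z'\in S'$ above $z$, such that $\iota_\tau^*f$ has order exactly $n$ along $\{z'\}\times X$. Its leading term is a nonzero element of $\mfr_{z'}^n/\mfr_{z'}^{n+1}\otimes H^0(X,\omega^j)$, holomorphic at the cusps. If $s\in X$ is supersingular, then $\iota_\tau(z',s)\in T_a$, so the leading term vanishes to order $\geq m-n$ at $s$. It is therefore divisible by the $(m-n)$-th power of the Hasse invariant of $X$. This gives $(m-n)(p-1)\leq j$.
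\end{proof}

\begin{corollary}\label{cor-div}
Assertions \textup{(1)} and \textup{(2)} of Theorem 1 hold. Every nonzero $\Phi\in\Ocal(\Sord)$ satisfies $0\leq\deg_1\Phi\leq\dots\leq\deg_g\Phi$, and $f\mapsto f/\Ha^n$ induces an isomorphism
\begin{equation}\label{eq-Ra}
R_a\simeq\bigoplus_{n\geq0}\{\Phi\in\Ocal(\Sord)\mid\deg_a\Phi\leq n\}.
\end{equation}
\end{corollary}

\begin{proof}
For (1) and (2), add up the inequalities of Proposition \ref{prop-step} and use $\ord_0(f)=0$. The same proposition, applied to $\Phi\,\Ha^n$ with $n$ large, gives $\deg_{a-1}\Phi\leq\deg_a\Phi$. In particular, $\Phi\,\Ha^n$ is regular as soon as $\deg_a\Phi\leq n$, which proves \eqref{eq-Ra}.
\end{proof}

\section{Hasse invariants and $p$-power isogenies}

In this section, $(K,v)$ denotes an algebraically closed extension of $k$ with a real valuation, and $O$ denotes its valuation ring. Sections \ref{sec-Witt} to \ref{sec-isog} apply in any dimension $g\geq1$.

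\subsection{Growth of Witt vectors}\label{sec-Witt}

Let $\sigma$ be the Frobenius of $W(K)$. For $x=\sum_ip^i[x_i]\in W(K)[1/p]$, put
\[
\rho_n(x)=\max\bigl(0,\max_{i\leq n}-v(x_i)\bigr),\qquad \|x\|=\limsup_{n\to\infty}\,p^{-n}\rho_n(x).
\]
For a vector or a matrix we take the maximum over the entries. If $x\in W(K)$ and $0\neq t\in O$, then $\rho_n(x)\leq v(t)$ means that $[t]x\in W(O)+p^{n+1}W(K)$. Hence $\rho_n$ is ultrametric, and for $x,y\in W(K)$ we have
\[
\rho_n(px)=\rho_{n-1}(x),\qquad \rho_n(\sigma x)=p\rho_n(x),\qquad \rho_n(xy)\leq\max_{i+j=n}\bigl(\rho_i(x)+\rho_j(y)\bigr).
\]
It follows that $\|\cdot\|$ is ultrametric and that $\|\lambda x\|=|\lambda|_p\|x\|$ for $\lambda\in\QQ_p^\times$. The set $\Rcal=\{x\mid\|x\|=0\}$ is a ring containing $W(O)[1/p]$.

\subsection{A bilinear form on the unit-root lattice}\label{sec-form}

Let $A$ be a principally polarized abelian scheme over $O$ with ordinary generic fiber. Its contravariant Dieudonn\'e module $M$ is free of rank $2g$ over $W(O)$. It carries operators $F,V$ and a perfect alternating pairing, and $M/pM=\Hcal$. Inside $M_K=M\otimes W(K)$, consider
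\[
\Lambda=\{x\mid Fx=x\},\qquad \Lambda^*=\{x\mid Vx=x\}.
\]
These are isotropic, mutually dual $\ZZ_p$-lattices of rank $g$, and $M_K=(\Lambda\oplus\Lambda^*)\otimes W(K)$. Let $(e_i)$ be a basis of $\Lambda$ and $(\xi_i)$ the dual basis, so that $\langle e_i,\xi_j\rangle=\delta_{ij}$. We define $\rho_n$ on $M_K$ by means of a basis of $M$. Since $V$ preserves $M$, we have $\rho_n(Vx)\leq\rho_n(x)/p$. Applying this to $V\xi=\xi$ and to $Ve=pe$, we get
\begin{equation}\label{eq-int}
\Lambda^*\subset M,\qquad \rho_0(e)\leq\|e\|\quad\text{for } e\in\Lambda.
\end{equation}
The ring $O$ is strictly henselian, so $F$-fixed vectors of the special fiber lift uniquely to $M$. Thus $\Lambda_0=\Lambda\cap M$ is a direct summand of $\Lambda$, whose rank is the $p$-rank of the special fiber.

Choose a Lagrangian direct summand $L\subset M$ which is complementary to $\Omega$ modulo $p$, with basis $(n_i)$. For $e\in\Lambda$, let $\tilde e\in L\otimes W(K)$ be the unique vector with $e-\tilde e\in\Lambda^*\otimes W(K)$. We define
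\[
\beta(e,e')=\langle e,\tilde e'\rangle\in W(K).
\]
Expanding $\langle e-\tilde e,e'-\tilde e'\rangle=0$ shows that $\beta$ is symmetric. We have
\begin{equation}\label{eq-e}
e=\tilde e-\sum_j\beta(e,e_j)\,\xi_j.
\end{equation}
Modulo $p$ we have $e\equiv F\tilde e$, and $F$ maps a basis of $L/pL$ to a basis of the direct summand $\Ccal$. Hence
\begin{equation}\label{eq-pole}
\rho_0(e)=p\,\rho_0(\tilde e).
\end{equation}

Let $U$ be the matrix whose columns are the $\tilde e_j$ in the basis $(n_i)$. The $j$-th row of $U^{-1}$ is $(\langle n_i,\xi_j\rangle)_i$, so $U^{-1}$ has entries in $W(O)$. If $\Asf$ is the Hasse--Witt matrix, then $U\equiv\Asf\,\sigma(U)$ modulo $p$. Put
\[
c=\rho_0(U),\qquad u=\rho_0(\det U),\qquad \chi=\max_{e,e'\in\Lambda}\rho_0(\beta(e,e')).
\]
Then $c\leq u$ and $\ha(A)=(p-1)u$.

Write $U$ modulo $p$ in Smith normal form. Lift the diagonal factor by Teichm\"uller representatives, and the two other factors to $\GL_g(W(O))$. This gives a matrix $U^\circ\equiv U$ with $\rho_n(U^\circ)\leq c$ for all $n$, such that $U^{-1}=(U^\circ)^{-1}+pZ$ with $Z$ integral. Therefore
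\begin{equation}\label{eq-fact}
U=U^\circ U',\qquad U'=\sum_{i\geq0}(-pZU^\circ)^i,\qquad \rho_n(U')\leq nc.
\end{equation}
In particular $\tilde e\in M\otimes\Rcal$ for all $e\in\Lambda$.

\begin{lemma}\label{lem-inv}
The form $\beta\colon\Lambda[1/p]\times\Lambda[1/p]\to W(K)[1/p]/\Rcal$ depends only on $M[1/p]$, with its Frobenius and its pairing. It vanishes on $\Lambda_0\times\Lambda$.
\end{lemma}

\begin{proof}
Let $\hat e'\in M\otimes\Rcal$ be any vector with $e'-\hat e'\in\Lambda^*\otimes W(K)[1/p]$. Since $\Lambda^*$ is isotropic, $\langle e,\hat e'-\tilde e'\rangle=\langle\tilde e,\hat e'-\tilde e'\rangle\in\Rcal$. So $\beta(e,e')\equiv\langle e,\hat e'\rangle$, and this description involves only $M[1/p]$. If $e\in M$, then $\langle e,\tilde e'\rangle\in\Rcal$.
\end{proof}

\subsection{The leading term}

\begin{proposition}\label{prop-chi}\
\begin{enumerate}[\upshape(1)]
\item One has $\chi\leq(p+1)c$. If $c>0$, then $\chi>pc$.
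\item For $e,e'\in\Lambda$ one has $\|\beta(e,e')\|\leq\chi$, with equality if $\rho_0(\beta(e,e'))=\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The upper bound follows from \eqref{eq-pole}. For the lower bound we work modulo $p$. Choose the basis so that $e_1,\dots,e_f$ lift a basis of the $F$-fixed vectors of the special fiber. For $j>f$, the reduction of $\xi_j$ is a linear form on the special fiber of $\Hcal/\Omega$ which commutes with Frobenius and kills the fixed vectors. Hence it is zero. Take $e$ with $\rho_0(\tilde e)=c$. The left side of \eqref{eq-e} has a pole of order $pc$. On the right side, $\tilde e$ and the coefficients $\beta(e,e_j)=\langle e_j,\tilde e\rangle$ with $j\leq f$ have poles of order at most $c<pc$. So some $\beta(e,e_j)$ with $j>f$ has a pole of order $>pc$.

(2) Apply $F$ to \eqref{eq-e} and pair with $\tilde e'$. For the matrix $\beta=(\beta(e_i,e_j))$, this gives
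\begin{equation}\label{eq-y}
\beta=y+p\,\sigma(\beta),\qquad y={}^t\sigma(U)\,\Bsf\,U,\qquad \Bsf=(\langle Fn_i,n_j\rangle).
\end{equation}
Thus $\beta=\sum_{l\geq0}p^l\sigma^l(y)$. If $c=0$, everything is integral, so assume $c>0$. The matrix $y^\circ={}^t\sigma(U^\circ)\Bsf U^\circ$ satisfies $\rho_0(y^\circ)=\chi$, and $\rho_i(y^\circ)\leq(p+1)c\leq\chi+pc$ for all $i$. Since $y={}^t\sigma(U')\,y^\circ U'$, we deduce from \eqref{eq-fact} and (1) that
\[
\rho_i(y)\leq\chi+ipc<(i+1)\chi\leq p^i\chi\qquad\text{for } i\geq1.
\]
Hence $\rho_n(p^l\sigma^ly)<p^n\chi$ for $l<n$. The term $l=n$, evaluated at $(e,e')$, contributes exactly $p^n\rho_0(\beta(e,e'))$, and the terms $l>n$ do not contribute. The assertion follows.
\end{proof}

The proof of (1) uses only the bundle $\Hcal$ with its pairing and Frobenius. Indeed, modulo $p$ the integrality of $U^{-1}$ also follows from $\sigma(U^{-1})=U^{-1}\Asf$. So (1) holds for any $O$-point of $\Sbar$ whose generic point lies in $\Sord$.

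\begin{lemma}\label{lem-rank1}
Assume that $\|\beta(e_i,e_j)\|\leq\delta$ for all $i\geq2$ and all $j$. Then
\[
0\leq(p+1)u-\|\beta(e_1,e_1)\|\leq(p+1)g\delta.
\]
\end{lemma}

\begin{proof}
The first inequality follows from Proposition \ref{prop-chi}. For the second, we may assume $u>g\delta$. For $i\geq2$, \eqref{eq-int} and \eqref{eq-e} give $\rho_0(e_i)\leq\|e_i\|\leq\delta$, hence also $\rho_0(\tilde e_i)\leq\delta$. Since $u\leq\sum_i\rho_0(\tilde e_i)$, we find
\[
c=\rho_0(\tilde e_1)\geq u-(g-1)\delta>\delta.
\]
Let $\mu$ be the least valuation of a coordinate of $\xi_1$ modulo $p$. Cramer's rule for the first row of $U^{-1}$ gives $\mu\geq u-(g-1)\delta$. For $i\geq 2$ and any $j$, we have $\rho_0(\beta(e_i,e_j))\leq\delta+c<pc$. Comparing poles in \eqref{eq-e} for $e=e_1$, we obtain $\rho_0(\beta(e_1,e_1))=pc+\mu$. This number is then equal to $\chi$. By Proposition \ref{prop-chi}(2), $\|\beta(e_1,e_1)\|=pc+\mu\geq(p+1)(u-g\delta)$.
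\end{proof}

\subsection{Rays of isogenies}\label{sec-isog}

Let $e\in\Lambda$ be primitive and put $\Lambda'=\ZZ_pe+p^n\Lambda$. The sum of $\Lambda'$ and of its dual in $\Lambda^*[1/p]$ spans a self-dual Dieudonn\'e lattice in $M_K[1/p]$. It defines a principally polarized abelian variety over $K$, with a $p$-power quasi-isogeny to $A_K$ which preserves the polarizations. Taking the schematic closure of a kernel, we extend these data over $O$. We write $A_{n,e}$ for the resulting abelian scheme, and we set
\[
\psi_A(e)=\frac{p-1}{p+1}\,\|\beta(e,e)\|.
\]

\begin{theorem}\label{thm-isog}
One has $0\leq\ha(A_{n,e})-\psi_A(e)\leq(p+1)g\,p^{-n}\,\ha(A)$.
\end{theorem}

\begin{proof}
Complete $e_1=e$ to a basis of $\Lambda$. The unit-root lattice of $A_{n,e}$ has basis $e_1,p^ne_2,\dots,p^ne_g$. By Lemma \ref{lem-inv}, the seminorms of the values of its form can be computed on $A$. By Proposition \ref{prop-chi}, Lemma \ref{lem-rank1} then applies to $A_{n,e}$ with $\delta=p^{-n}\frac{p+1}{p-1}\ha(A)$.
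\end{proof}

Let $I(A)$ be the mean of $\psi_A$ over the primitive vectors of $\Lambda$, for the invariant probability measure. The theorem shows that the average of $\ha(A_{n,e})$ over $e\in\PP(\Lambda/p^n\Lambda)$ tends to $I(A)$.

\subsection{Construction of modular functions}

By an \emph{arc} we mean a map $x\colon\Spec O\to S$, for some $(K,v)$ as above, whose generic point lies in $\Sord$. We write $A_x$ for its abelian scheme.

\begin{lemma}\label{lem-poly}
Fix $n\geq1$ and an arc $x_0$. There is an integer $r\geq1$ and a monic polynomial $\Pi\in\Ocal(\Sord)[t]$ with the following property. For every arc $x$, the roots of $x^*\Pi$ can be indexed by $e\in\PP(\Lambda/p^n\Lambda)$ so that
\[
v(t_e)\geq-r\,\ha((A_x)_{n,e}),
\]
and equality holds for all $e$ when $x=x_0$.
\end{lemma}

\begin{proof}
The sets $\PP(\Lambda/p^n\Lambda)$ are the fibers of a finite \'etale cover $\Sigma\to\Sord$. Over the perfection of $\Sigma$, the $p$-divisible group is the product of its \'etale and multiplicative parts. So the construction of $A_{n,e}$ defines a morphism $\tau\colon\Sigma^{\mathrm{perf}}\to\Sord$. As $\omega$ is ample, there is a form $f\in\Msf_{(p-1)r_0}$, with $r_0\geq1$, which does not vanish at the special fiber of any of the finitely many $(A_{x_0})_{n,e}$. For $s$ large, $\tau^*(f/\Ha^{r_0})^{p^s}$ is a function on $\Sigma$. Take for $\Pi$ its characteristic polynomial, and put $r=p^sr_0$.
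\end{proof}

The order along a component of $T_a$ is a valuation of $k(S)$. Extending it to an algebraic closure, we obtain an arc, which we call \emph{of type $T_a$}. We write $|\cdot|$ for the standard norm on a free $\ZZ_p$-module.

\begin{lemma}\label{lem-Ta}
For an arc of type $T_a$, one has $c\leq\frac1{p-1}$ and $\psi_A(e)\leq|\bar e|^2$, where $\bar e$ is the image of $e$ in $\Lambda/\Lambda_0\simeq\ZZ_p^a$. If $a=1$, the maximum of $\psi_A$ is $1$.
\end{lemma}

\begin{proof}
By \ref{sec-not}(b), we have $\rho_0(\Asf^{-1})\leq1$. From $\sigma(U)\equiv\Asf^{-1}U$ we get $pc\leq1+c$. The rank of $\Lambda_0$ is $g-a$ by \ref{sec-not}(c). The bound on $\psi_A$ now follows from Proposition \ref{prop-chi} and Lemma \ref{lem-inv}. For $a=1$, apply Lemma \ref{lem-rank1} with $\delta=0$.
\end{proof}

\begin{proposition}\label{prop-sharp}
For every $\eta>0$, there is a form $f$ of weight $(p-1)b>0$, not divisible by $\Ha$, such that $\ord_a(f)\geq(a-1-\eta)b$ for all $a$.
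\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-poly} with $x_0$ of type $T_1$ and $n$ large. By Theorem \ref{thm-isog} and Lemma \ref{lem-Ta}, all roots at arcs of type $T_a$ have valuation $\geq-r(1+\eta)$, and some root at $x_0$ has valuation $\leq-r$. Let $i$ be the number of roots of least valuation at $x_0$, and let $\Phi$ be the $i$-th elementary symmetric function of the roots of $\Pi$. Then $b=\deg_1\Phi\geq ir$ and $\deg_a\Phi\leq ir(1+\eta)$. Take $f=\Phi\,\Ha^b$.
\end{proof}

\section{Infinite generation}

Throughout this section we assume $3\leq a<g$.

\subsection{Theta functions over a complete curve}

\begin{lemma}\label{lem-theta}
Let $C$ be a smooth proper connected curve, and $C\to S_{g-1}$ a map along which the Newton polygon is not constant. If $\Ncal$ is a line bundle of degree $\leq0$ on $C$, then $H^0(C,\Ecal_l\otimes\Ncal)=0$ for all $l\geq1$.
\end{lemma}

\begin{proof}
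Let $s$ be a nonzero section of $\Lcal^l\otimes\Ncal$ on $\Xcal_C$, and let $B$ be a closed fiber on which $s\neq0$. Fix a prime $\ell\neq p$. Since $B[\ell^\infty]$ is dense, there is a power $n\geq\ell^2$ of $\ell$ such that the translates of $s|_B$ by $B[n]$ have no common zero. After a finite \'etale base change, we may assume that $\Xcal_C[n]$ is constant. The bundle $\Lcal^{n^2}\simeq[n]^*\Lcal$ is invariant under translation by $\Xcal_C[n]$. Hence the translates of $s^{n^2}$ are sections of one line bundle $\Lcal'=(\Lcal^l\otimes\Ncal)^{n^2}$. They define a finite morphism $\theta$ from $B$ to a projective space.

Let $C'$ be a connected component of $\Xcal_C[\ell^i]$. On $C'$ the bundle $\Lcal$ is torsion, so $\dim H^0(C',\Lcal')\leq1$. Thus $\theta$ is constant on $C'\cap B$. It follows that the orbits of $\pi_1(C)$ on $B[\ell^\infty]$ have bounded size, so every element of the $\ell$-adic monodromy group has finite order. This group is trivial modulo $n$, hence torsion-free, hence trivial. After descending to a finite field, the Tate module therefore comes from the base field. Then the Frobenius eigenvalues have the same slopes at all closed points of $C$, which is a contradiction.
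\end{proof}

\subsection{A curve in a Hilbert modular variety}

Choose a totally real cubic field in which $p$ is inert. Let $Y_0\to S_3$ be the corresponding Hilbert modular variety of principally polarized abelian threefolds with level $N$ structure, and put $Y=Y_0\times S_1^{a-3}$. On $Y$, the de Rham bundle is an orthogonal sum of rank two bundles $\Hcal_1,\dots,\Hcal_a$, with Hodge lines $\omega_i$. Frobenius maps $\Hcal_{i^-}$ to $\Hcal_i$, where
\[
1^-=3,\qquad 2^-=1,\qquad 3^-=2,\qquad i^-=i\quad\text{for } i\geq4.
\]
The partial Hasse invariants $h_i\in H^0(Y,\omega_{i^-}^p\otimes\omega_i^{-1})$ cut out smooth divisors $D_i$, which meet transversally and have nonempty intersection. The non-ordinary locus of $Y_0$ is proper (see \cite{GO}). Let $C$ be a connected component of $D_2\cap\dots\cap D_a$. It is a smooth proper curve.

On $D_i$, Frobenius identifies $\omega_{i^-}^{-p}$ with $\omega_i$. Hence the degrees of the $\omega_i$ on $C$ are $\kappa\cdot(1,-p,p^2,0,\dots,0)$, and $\kappa>0$ because $\omega$ is ample. So $D_1\cdot C=\kappa(p^3-1)>0$, and the ratios $\gamma_i=(D_i\cdot C)/(D_1\cdot C)$ are
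\[
(\gamma_1,\dots,\gamma_a)=\Bigl(1,\ \frac{2p}{p^3-1},\ -\frac{2p^2}{p^3-1},\ 0,\dots,0\Bigr).
\]
Put $\gamma=\sum_i\gamma_i$ and $w_i=1-\gamma_i$. Then $w_1=0$, and $w_i>0$ for $i\geq2$.

The points of $C\cap D_1$ are superspecial. At any other point of $C$, the graded Dieudonn\'e module of the threefold satisfies $F^2M_1=pM_3$ and $F^2M_2=pM_1$. So $F^3/p$ preserves $M_1$. Modulo $p$, its image is $FM_3$ and its kernel is $\omega_1$, and these two lines differ since $h_1\neq0$. The slopes of the threefold are therefore $1/3$ and $2/3$. In particular, the Newton polygon is not constant on $C$.

Taking the product with a fixed ordinary abelian variety of dimension $g-1-a$, we obtain maps $Y\to S_{g-1}$ and $\iota\colon Y\times S_1\to S$. Let $h_0$ be the Hasse invariant of the last factor $S_1$, and let $s$ be one of its zeros. For $\epsilon>0$, let $v_\epsilon$ be the monomial valuation at the generic point of $C\times\{s\}$ which gives the weights $w_2,\dots,w_a,\epsilon$ to the parameters $h_2,\dots,h_a,h_0$. Note that
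\begin{equation}\label{eq-vHa}
v_\epsilon(\iota^*\Ha)=a-\gamma+\epsilon.
\end{equation}

\subsection{An inequality for forms of bounded weight}

\begin{proposition}\label{prop-ineq}
Let $\Phi\in\Ocal(\Sord)$ with $\deg_a\Phi\leq n$. If $n\epsilon\leq1/(p^3-1)$, then $v_\epsilon(\iota^*\Phi)\geq-n$.
\end{proposition}

\begin{proof}
Put $f=\Phi\,\Ha^n\in\Msf_{(p-1)n}$, $m=(a-1)n$ and $r=m-n\gamma$. By \eqref{eq-vHa}, we must show that $v_\epsilon(\iota^*f)\geq r+n\epsilon$.

For $\alpha=(\alpha_2,\dots,\alpha_a)\in\ZZ_{\geq0}^{a-1}$, write $|\alpha|=\sum\alpha_i$ and $w(\alpha)=\sum\alpha_iw_i$. On a neighborhood of $C$ in $Y$, let $\Ical_{\geq t}$ (resp.\ $\Ical_{>t}$) be the ideal generated by the monomials $h^\alpha$ with $w(\alpha)\geq t$ (resp.\ $w(\alpha)>t$). Then
\[
\Ical_{\geq t}/\Ical_{>t}=\bigoplus_{w(\alpha)=t}\Ocal_C\Bigl(-\sum_{i\geq2}\alpha_iD_i\Bigr).
\]
Pull back the Fourier--Jacobi coefficient $f_l$ to $Y$. Suppose that it lies in $\Ical_{\geq t}$, and that its class modulo $\Ical_{>t}$ has a nonzero component of index $\alpha$. By Lemma \ref{lem-FJ}, $f_l$ has multiplicity $\geq m$ at each point of $C\cap D_1$, where $h_1,\dots,h_a$ are local coordinates. So this component vanishes to order $\geq m-|\alpha|$ at these points. Since $\omega^{p-1}=\Ocal(\sum_iD_i)$ on $Y$, it is a nonzero section of $\Ecal_l\otimes\Ncal$, where
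\[
\Ncal=\Ocal_C\Bigl(n\sum_{i\geq1}D_i-\sum_{i\geq2}\alpha_iD_i-(m-|\alpha|)D_1\Bigr),\qquad \deg\Ncal=(t-r)\,(D_1\cdot C).
\]
For $l=0$ this forces $t\geq r$. For $l\geq1$, Lemma \ref{lem-theta} forces $t>r$. Thus $f_0\in\Ical_{\geq r}$, and $f_l\in\Ical_{>r}$ for $l\geq1$.

The form $h_0$ has $q$-expansion $1$. Hence all coefficients of the $q$-expansion of $\iota^*f-f_0h_0^n$ lie in $\Ical_{>r}$. By the $q$-expansion principle, so does this form itself. The numbers $r$ and $w_i$ lie in $\frac1{p^3-1}\ZZ$, so
\[
v_\epsilon(\iota^*f-f_0h_0^n)\geq r+\frac1{p^3-1}\geq r+n\epsilon.
\]
As $v_\epsilon(f_0h_0^n)\geq r+n\epsilon$ too, the result follows.
\end{proof}

\subsection{Main result}

Let $\epsilon\in(0,1)$ be irrational. Extending $v_\epsilon$ to an algebraic closure and composing with $\iota$, we obtain an arc $x_\epsilon$. Its abelian scheme is a product of three factors, of dimensions $a$, $1$ and $g-1-a$. We write accordingly $e=(e',e'',e''')$ for $e\in\Lambda$.

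\begin{lemma}\label{lem-eps}
For the arc $x_\epsilon$, one has $\psi_A(e)=\max(|e'|^2,\epsilon|e''|^2)$.
\end{lemma}

\begin{proof}
The form $\beta$ of a product is the orthogonal sum of the forms of the factors. The third factor contributes nothing, by Lemma \ref{lem-inv}. The second contributes $\epsilon|e''|^2$, by Lemma \ref{lem-rank1} in dimension one. Since $\epsilon$ is irrational, no cancellation can occur between the first two factors. It remains to show that, on the first factor, $\psi(e)=1$ for every primitive $e$.

We work modulo $p$. At the generic point of $C$, choose a generator $n_i$ of a complement of $\omega_i$ in $\Hcal_i$, and a generator $l_i$ of $\omega_i$ with $\langle l_i,n_i\rangle=1$. Then $Fn_{i^-}=h_in_i+b_il_i$, where $b_i$ is regular, and is a unit for $i\geq2$. Write $\tilde e=\sum u_in_i$. We have
\[
u_i=h_iu_{i^-}^p,\qquad \beta(e,e)=\sum_iz_i,\qquad z_i=b_i\,u_{i^-}^p\,u_i.
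\]
On each cycle of $i\mapsto i^-$, either all $u_i$ vanish, or $v_\epsilon(u_i)=-c_i$ with $pc_{i^-}-c_i=w_i$. The solution of this system is
\[
c_i=\frac1{p-1}-\frac{\deg(\omega_i|_C)}{D_1\cdot C}.
\]
Hence $pc_{i^-}+c_i$ equals $\frac{p+1}{p-1}$ for $i\geq2$, and is smaller for $i=1$. The same computation for a pair of vectors gives $\chi\leq\frac{p+1}{p-1}$.

As $e$ is primitive, some $z_i$ with $i\geq2$ is nonzero. When they are nonzero, the elements $z_i^{1-p^3}$ are, up to units at the generic point of $C$, the monomials
\[
h_2^{p^3+1}h_3^{2p^2}\quad(i=2),\qquad h_2^{2p}h_3^{p^3+1}\quad(i=3),\qquad h_i^{(p+1)(p^2+p+1)}\quad(i\geq4).
\]
Their exponent vectors are linearly independent. Since $v_\epsilon$ is monomial, the residues of the quotients of the nonzero $z_i$ ($i\geq2$) by a fixed one of them are algebraically independent over $k$. So the leading terms do not cancel, and $\rho_0(\beta(e,e))=\frac{p+1}{p-1}=\chi$. We conclude by Proposition \ref{prop-chi}(2).
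\end{proof}

\begin{theorem}\label{thm-inf}
For $3\leq a<g$, the ring $R_a$ is not finitely generated.
\end{theorem}

\begin{proof}
We use the description \eqref{eq-Ra}. Suppose that $R_a$ is generated in degrees $\leq n_0$, with $n_0\geq1$. Choose an irrational $\epsilon>0$ with $n_0\epsilon\leq1/(p^3-1)$. The conclusion of Proposition \ref{prop-ineq} holds for the generators, and it is preserved by sums and products. Therefore
\begin{equation}\label{eq-all}
-v_\epsilon(\iota^*\Phi)\leq\deg_a\Phi\qquad\text{for all nonzero }\Phi\in\Ocal(\Sord).
\end{equation}

Write the primitive vectors of $\ZZ_p^g$ as $(e',e'',e''')$, as above. By Lemmas \ref{lem-Ta} and \ref{lem-eps}, every arc $x$ of type $T_a$ satisfies
\[
I(A_x)\leq\int|e'|^2\,de<\int\max(|e'|^2,\epsilon|e''|^2)\,de=I(A_{x_\epsilon}).
\]
The middle inequality is strict because the set where $|e'|^2<\epsilon|e''|^2$ has positive measure. By Theorem \ref{thm-isog}, for $n$ large and all such $x$ we have
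\[
\sum_{e}\ha((A_x)_{n,e})<\sum_e\ha((A_{x_\epsilon})_{n,e}),
\]
where $e$ runs over $\PP(\Lambda/p^n\Lambda)$. Apply Lemma \ref{lem-poly} with $x_0=x_\epsilon$, and let $\Phi$ be the constant term of $\Pi$. Then $\Phi\neq0$ and $\deg_a\Phi<-v_\epsilon(\iota^*\Phi)$. This contradicts \eqref{eq-all}.
\end{proof}

\begin{corollary}\label{cor-MDS}
Let $3\leq a<g$, and let $\pfr_a\subset\bigoplus_j\Msf_j$ be the ideal of forms vanishing on $T_a$.
\begin{enumerate}[\upshape(1)]
\item The symbolic Rees algebra $\bigoplus_m\pfr_a^{(m)}$ is not finitely generated.
\item Let $X\to S^*$ be a projective birational morphism, with $X$ normal, which dominates the blow-up along the closure of $T_a$. Then the multi-section ring of $\omega$ and of the exceptional divisors is not finitely generated. In particular, $X$ is not a Mori dream space.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring $R_a$ is the part of the bigraded ring in (1) which is supported on the multiples of $(p-1,a-1)$. Such a part of a finitely generated algebra is finitely generated, which proves (1). In (2), the valuations along the components of $T_a$ are exceptional divisors of $X$. Give them the same coefficient, and allow arbitrary poles along all other exceptional divisors. This operation preserves finite generation and produces the ring in (1).
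\end{proof}

\section{Finite generation}

The ring $R_1=\bigoplus_n\Msf_{(p-1)n}$ is finitely generated because $\omega$ is ample on $S^*$. For $a=g$ and $a=2$, we exhibit a semiample divisor whose sections compute $R_a$.

\subsection{A criterion}

We use three results on projective $k$-schemes. A nef line bundle is semiample if it is semiample on the union of the subvarieties on which it is not big (\cite[Theorem 0.2]{Keel}). Semiampleness descends along finite universal homeomorphisms (\cite[Lemma 1.4]{Keel}). A line bundle is relatively semiample for a projective morphism if it is semiample on every fiber (\cite[Theorem 1.1]{CT}).

\begin{lemma}\label{lem-Keel}
Let $f\colon X\to X'$ be a morphism of projective $k$-schemes, with $X$ normal. Let $\Acal$ be an ample $\QQ$-line bundle on $X'$, and let $D$ be an effective $\QQ$-Cartier divisor on $X$ whose support is a union of fibers of $f$. If $\Delta=f^*\Acal+D$ is semiample on $\Supp D$, then $\Delta$ is semiample.
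\end{lemma}

\begin{proof}
The divisor $D$ is semiample on each fiber, hence relatively semiample. Let $X\to X''\to X'$ be the associated contraction. Then $D$ descends to a relatively ample effective divisor $D''$, and $\Delta$ descends to the sum $\Delta''$ of an ample class and of a positive multiple of $D''$. The map $\Supp D\to\Supp D''$ has geometrically connected fibers, so the finite part of its Stein factorization is a universal homeomorphism. Hence $\Delta''$ is semiample on $\Supp D''$. It follows that $\Delta''$ is nef, and that it is big on every subvariety not contained in $D''$. Keel's theorem applies.
\end{proof}

\begin{lemma}\label{lem-crit}
Let $X\to\Sbar$ be projective, with $X$ normal. Assume that the preimage $X^{\mathrm{ord}}$ of $\{\Ha\neq0\}$ is dense, and is a finite \'etale Galois cover of this open set. Let $\Delta$ be a semiample effective $\QQ$-Cartier divisor with support $X\setminus X^{\mathrm{ord}}$, such that:
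\begin{enumerate}[\upshape(i)]
\item $v(\Delta)$ takes the same value $\lambda$ for all valuations $v$ extending the order along a component of $T_a$;
\item every component of $\Delta$ on which $\Delta$ is big defines one of these valuations, up to scaling.
\end{enumerate}
Then $R_a$ is finitely generated.
\end{lemma}

\begin{proof}
Let $X\to Z$ be the contraction defined by $\Delta$. The complement of the image of $\Delta$ is $\Spec\Ocal(X^{\mathrm{ord}})$. As the ordinary locus of $S^*$ is affine, the contraction is birational. The components of $\Delta$ which remain divisors on the normal variety $Z$ are those on which $\Delta$ is big. So, for $n$ sufficiently divisible, $H^0(X,n\Delta)$ consists of the functions on $X^{\mathrm{ord}}$ with $v\geq-n\lambda$ for all $v$ as in (i). Taking Galois invariants and using \eqref{eq-Ra}, we see that a Veronese subring of $R_a$ is finitely generated. Since $R_a$ is a domain, it is finitely generated too.
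\end{proof}

\subsection{The superspecial locus}

\begin{theorem}\label{thm-g}
The ring $R_g$ is finitely generated.
\end{theorem}

\begin{proof}
All computations in this proof are modulo $p$. Over $\{\Ha\neq0\}\subset\Sbar$, consider the Igusa cover, which parametrizes bases $(e_i)$ of the $F$-fixed vectors of $\Hcal$. Let $X_0$ be the normalization of $\Sbar$ in this cover. A Lagrangian complement of $\Omega$ on an open subset of $\Sbar$ gives rational functions $\beta_{ij}=\beta(e_i,e_j)$ on $X_0$. At a valuation with non-ordinary center, a change of complement modifies $\beta_{ij}$ by a function whose pole has order at most $2c$. By Proposition \ref{prop-chi}(1), we have $2c<\chi$.

Consequently, the integral closures of the fractional ideals $(1,\beta_{ij})$ glue. On their normalized blow-up $X$ they become $\Ocal(\Delta)$, where $\Delta$ is an effective divisor whose support is the non-ordinary locus. For the same reason, the $\beta_{ij}$ glue to sections of $\Ocal(\Delta)$ on $\Supp\Delta$, and they generate it there. They define a morphism
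\[
\theta\colon\Supp\Delta\to\PP^{d-1}
\]
to the projective space of symmetric matrices. Lemma \ref{lem-Keel}, applied to $X\to S^*$ with $\Acal$ a small multiple of $\omega$, shows that $\Delta$ is semiample.

We check the conditions of Lemma \ref{lem-crit}. By \eqref{eq-y}, we have $\beta={}^t\sigma(U)\Bsf U$ and $\Asf=U\sigma(U)^{-1}$. For a valuation of type $T_g$, we have $u=\frac g{p-1}$ and $c\leq\frac1{p-1}$. So $U$ is a scalar multiple of an element of $\GL_g(O)$. Moreover $\Bsf\in\GL_g(O)$, since the center is superspecial. Hence $v(\Delta)=\chi=\frac{p+1}{p-1}$, which is (i).

Now let $v$ be the valuation of a component on which $\Delta$ is big. This component dominates $\PP^{d-1}$, so $\beta$ is a scalar multiple of an element of $\GL_g(O)$. The entries of
\[
{}^t\Asf=\Bsf\,U\beta^{-1}\,{}^tU
\]
then have valuation $\geq\chi-2c>0$. So $v$ is centered at a superspecial point $z$, and $\Bsf\in\GL_g(O)$. Let $c_1\geq\dots\geq c_g$ be the pole orders of the elementary divisors of $U$. The relation ${}^t\sigma(U)\Bsf=\beta U^{-1}$ gives $pc_1+c_g=\chi=pc_g+c_1$, so all $c_i$ are equal.

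Thus $U$, $\Asf$ and $\beta$ have reductions $\bar U,\bar\Asf,\bar\beta$ in $\PGL_g$ of the residue field. The Lang map is finite, so $\bar U$, and hence $\bar\beta$, is algebraic over $k(\bar\Asf)$. This field therefore has transcendence degree $d-1$. By \ref{sec-not}(b), the entries of $\Asf$ generate the maximal ideal of $z$, so $\bar\Asf$ is determined by the center of $v$ on the blow-up of $z$. This center must be the generic point of the exceptional divisor, which is (ii).
\end{proof}

\subsection{The locus of $a$-number at least two}

\begin{theorem}\label{thm-two}
The ring $R_2$ is finitely generated.
\end{theorem}

\begin{proof}
\emph{Step 1: a first blow-up.} Let $I\subset\Ocal_{\Sbar}$ be the ideal of $(g-1)$-minors of the Hasse--Witt map. By \ref{sec-not}(a), it is extended from an ideal on $S^*$. Let $X_1\to\Sbar$ and $X_1^*\to S^*$ be the normalized blow-ups of $I^2+(\Ha)$. Write $2E$ for the Cartier divisor defined by this ideal, and put $H=\Div(\Ha)-2E$. Then $H$ is effective and comes from $X_1^*$, where $\omega+\eta H$ is ample for small $\eta>0$.

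Over the points of $a$-number $2$, $X_1$ is the blow-up of the smooth locus defined by $I$. At a point of $a$-number $a\geq3$, the $2\times2$ minors of the adjugate of $Q$ lie in $\mfr\cdot\det Q$, so the fiber has dimension at most $a$. As these points form a locus of codimension $a(a+1)/2$, no divisor lies over them. Hence the components of $E$ are given by the orders along the components of $T_2$, and they have coefficient $1$. Moreover $H$ is the strict transform of the Hasse divisor, so it is reduced.

Near $H$ we have $I\Ocal=\Ocal(-E)$. The adjugate of the Hasse--Witt map thus gives a nowhere vanishing map $\Hcal/\Omega\to\Ccal\otimes\omega^{p-1}(-E)$. On $H$ it has rank one. Its image defines a line $\Kcal\subset\Ccal\cap\Omega$, and its kernel is $\Kcal^\perp$. Therefore
\begin{equation}\label{eq-K}
\Ocal(H+E)|_H\simeq\Kcal^{-2}.
\end{equation}
The line $\Kcal$ defines a map from $H$ to the scheme $H'$ of lines in $\Ccal\cap\Omega$ over $\Sbar$, which is smooth of dimension $d-1$ by \ref{sec-not}(b).

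\emph{Step 2: a semiample divisor on $X_1$.} Put
\[
s=\frac{2p}{(p+1)^2}<\frac12,\qquad \nu=E+(1-s)H=\frac12\Div(\Ha)+\Bigl(\frac12-s\Bigr)H.
\]
By \eqref{eq-K}, the restriction of $\nu$ to $H$ is $\frac{2(p-1)}{(p+1)^2}$ times the class of $\omega^p\otimes\Kcal^{1-p}$. On $H'$, the line $\Kcal\subset\Ccal\simeq\Lie(\Gcal^{(p)})$ is killed by the $p$-th power map, so it defines a subgroup of height one of $\Gcal^{(p)}$. The Hodge line bundle of the quotient $\Gcal'$ is $\omega^p\otimes\Kcal^{1-p}$. The Hodge line bundle of a generically abelian semi-abelian scheme over a normal variety is semiample (\cite[V.2.1]{FC}). By Lemma \ref{lem-Keel} for $X_1\to X_1^*$, the divisor $\nu$ is semiample.

\emph{Step 3: a locus contracted by $\nu$.} The composite $\Kcal\subset\Ccal\simeq(\Omega^\vee)^{(p)}\to\Kcal^{-p}$ is a section $b$ of $\Kcal^{-p-1}$ on $H'$. It is nonzero at the points of $p$-rank $g-1$. So its zero locus $Z'$ has dimension $d-2$, and by \ref{sec-not}(a) the part of $Z'$ over the boundary has smaller dimension.

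Consider a closed point of $Z'$ over $S$, with Dieudonn\'e module $M$. Let $x\in M$ lift a generator of $\Kcal$, and put $M'=M+W(k)\,p^{-1}x$. The vanishing of $b$ means that $\langle F^{-1}x,x\rangle\equiv0$ modulo $p$, that is, that $F$ and $V$ kill the two-dimensional space $M'/M'^\vee$. Every line in this space then gives a self-dual Dieudonn\'e lattice. As in the construction of Moret-Bailly \cite{MB}, we obtain a complete curve in $Z'$ through the given point, on which $\Gcal'$ is constant. Let $Z\subset H$ be the zero scheme of $b$. We conclude that the morphism defined by $\nu$ maps $Z$ to a set of dimension $<d-2$.

\emph{Step 4: a second blow-up.} Let $J\subset\Ocal_{X_1}$ be the ideal of $Z$. Locally $J=(h,t)$, where $h$ is an equation of $H$ and $t$ lifts $b$. Let $X_2$ be the normalized blow-up of $(h^p)+J^{p+1}$, and let $P$ be the Cartier divisor defined by this ideal. Then $H_2=H-P/p$ is effective. Put
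\[
\Delta=\nu+sH_2=H+E-\frac2{(p+1)^2}P.
\]
Its support is the non-ordinary locus of $X_2$.

We claim that $\Delta$ is semiample on the preimage of $H$. Since $\nu$ is semiample, there are no base points outside $H_2$. By \eqref{eq-K}, $b^2$ is a section of $\Ocal((p+1)(H+E))$ on $H$. Lift it locally to a section $\tilde b$ which is $t^2$ times a generator. Two such lifts differ by an element of $(h)\cap J^2=hJ$. For a valuation with $v(h)>0$, we have
\[
v(P)=\min\bigl(p\,v(h),(p+1)v(J)\bigr),\qquad\text{hence}\qquad v(hJ)>\frac2{p+1}\,v(P).
\]
So the sections $\tilde b^{\,p+1}$ glue to a section of $\Ocal((p+1)^2\Delta)$ on the reduced preimage of $H$. At a point of $H_2$, the ideal of $P$ is not generated by $h^p$, so it is generated by $t^{p+1}$. Hence this section does not vanish anywhere on $H_2$. This proves the claim, and it shows that $\Delta$ is numerically trivial on $H_2$. By Lemma \ref{lem-Keel} for $X_2\to X_1^*$, the divisor $\Delta$ is semiample.

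Finally, we have $\Delta^{d-1}\cdot H_2=0$, and Step 3 gives
\[
\Delta^{d-1}\cdot P=\Delta\cdot\nu^{d-2}\cdot P=0.
\]
So $\Delta$ can be big only on the strict transforms of the components of $E$, along which it has coefficient $1$. Lemma \ref{lem-crit} applies, and this completes the proof of Theorem 2.
\end{proof}

\end{document}
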